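\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage{amsmath,amssymb,array,geometry,mathptmx}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\PP{{\mathbf{P}}}
\def\z{\mathrm{zero}}
\def\AL{\mathrm{AL}}
\def\sdAL{\mathrm{sdAL}}
\def\sExp{\mathrm{sExp}}
\def\ssGeo{\mathrm{ssGeo}}

\numberwithin{equation}{section}

\begin{document}

\title[Stationary zero-temperature polymers via couplings]{On the stationary solutions\\of zero-temperature polymer models\\via couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Croydon and Sasada on the stationary measures of four zero-temperature random polymer models, one of which is the river delta model. Stationarity is shown to be equivalent to the existence of a coupling that the local dynamics leave fixed. For each model, such a coupling can be written down using at most three independent exponential or geometric random variables. This deals with the continuous and discrete solutions together, and involves neither positive-temperature models nor auxiliary detailed balance equations. The converse for last passage percolation amounts to the Ferguson--Crawford characterisation of the exponential and geometric distributions, which we prove in full using only tail probabilities.
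\end{abstract}


\maketitle

\section{Introduction}

In \cite{CS}, Croydon and Sasada gave a common treatment of four directed polymer models at zero temperature. Each model is governed by a map $R$ that takes a random weight and two increments of the partition function, and returns two new increments. A stationary solution is a triplet of probability measures $(\tilde\mu,\mu,\nu)$ for which
\begin{equation}\label{Rinv}
R\left(\tilde\mu\times\mu\times\nu\right)=\mu\times\nu,
\end{equation}
the left-hand side being a push-forward. Their main result, \cite[Theorem 4.7]{CS}, provides a continuous and a discrete family of solutions for each model, and shows that last passage percolation has no other non-trivial ones. Our purpose is to give a simpler proof of the whole of this result, which appears below as Theorem \ref{main}. (Remark \ref{statement} records some small corrections to the original statement.)

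The argument of \cite{CS} has several stages. The positive-temperature versions of the maps are rewritten in terms of two bijections, and the resulting identities are passed to the zero-temperature limit. A criterion from \cite{CS2}, together with a lemma on non-invertible changes of variables, then reduces the problem to a detailed balance equation for each limiting bijection. For the first bijection, this equation is solved by quoting a theorem of Crawford \cite{Cr}. For the second, solutions are verified by comparing densities on five regions of the plane, with the discrete case requiring a similar check.

Other routes to parts of the theorem are known. Thiery \cite{Thiery} obtained the solutions for the first three models, up to shifts. Those for the fourth can be extracted from Martin's work on batch queues \cite{Martin}, where reversibility is checked case by case (see Remark \ref{queue}). Continuous solutions also arise as limits of positive-temperature ones, and a general framework for such limits is given in \cite{KNS}.

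The proof here rests on the following observation. Since $R(a,b,c)$ depends on $(b,c)$ only through $b-c$, one does not need three independent inputs $(X,U,V)$ to test \eqref{Rinv}. It is enough that $U$ is independent of $V$, and that $X$ is independent of $U-V$. This leaves enough freedom to arrange that
\[R(X,U,V)=(U,V)\]
holds \emph{pointwise}, after which there is no output distribution to compute. Suitable inputs for all four models are listed at \eqref{table}. The only probabilistic fact needed to check them is the familiar independence of the minimum and the difference of two independent exponential, or geometric, random variables. Our choice of inputs is a $(\min,+)$ analogue of the classical representation of beta variables through three independent gamma variables. That representation underlies the independence property studied in \cite{SW}, and beta-gamma algebra of this kind is well known for positive-temperature polymers (cf.\ \cite{BRS,S}).

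The converse for last passage percolation requires knowing that, trivial cases aside, no other distributions have independent minimum and difference. This is due to Ferguson \cite{F1,F2} in the absolutely continuous and discrete settings, and to Crawford \cite{Cr} in general. For later extensions based on the Lau--Rao theorem \cite{LR}, see \cite{F3}. As this fact contains all the difficulty of the converse, we prove it rather than quote it. Passing to a lack-of-memory equation is a standard idea in this area, as is the dichotomy between dense and lattice sets of points at which such an equation holds (cf.\ \cite{MT}). We apply these ideas to a single set of points at which both variables forget their past. In this way, the proof needs no densities, no Lebesgue decomposition and no theory of integrated functional equations.

The article is arranged as follows. The models are defined in Section \ref{sec2}, and the coupling criterion is established in Section \ref{sec3}. Section \ref{sec4} treats the minimum and difference, and then proves the theorem. Section \ref{sec5} notes what is left open, and Appendix \ref{appa} fixes the notation for distributions.

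\section{Polymer models}\label{sec2}

We write $x\wedge y$ and $x\vee y$ for the minimum and maximum of $x$ and $y$. Given measurable functions $u,v:\R\to\R$ and i.i.d.\ weights $(X_{n,m})$, the zero-temperature partition function evolves according to
\[Z_{n,m}=\min\left\{Z_{n-1,m}+u(X_{n,m}),\,Z_{n,m-1}+v(X_{n,m})\right\}.\]
Its increments $U_{n,m}:=Z_{n,m}-Z_{n-1,m}$ and $V_{n,m}:=Z_{n,m}-Z_{n,m-1}$ therefore satisfy $(U_{n,m},V_{n,m})=R(X_{n,m},U_{n,m-1},V_{n-1,m})$, where
\begin{equation}\label{Rdef}
R(a,b,c):=\left(\min\{u(a),v(a)+b-c\},\,\min\{u(a)+c-b,v(a)\}\right).
\end{equation}
In the notation of \cite{CS}, the four cases of interest are as follows.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 & R & u(a) & v(a) & \text{domain}\\ \hline
\text{(a)} & R^\z_{(0,1)} & a & a & \R^3\\
\text{(b)} & R^\z_{(1,0)} & a & 0 & \R^2\times(-\infty,0]\\
\text{(c)} & R^\z_{(1,1)} & a & a\wedge 0 & \R^2\times(-\infty,0]\\
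\text{(d)} & \tilde R^\z_{(1,-1)} & (-a)\vee 0 & a\vee 0 & \R\times[0,\infty)\times(-\infty,0]
\end{array}\]
These describe, in order, last passage percolation (after a change of sign), directed first passage percolation, the Bernoulli-exponential/geometric polymer of \cite{Thiery}, and the river delta model, which originates in \cite{BC}.

\section{Reduction to a coupling problem}\label{sec3}

That $R(a,b,c)$ is a function of $(a,b-c)$ was already noted in \cite[Subsection 2.2]{CS}, as a step towards constructing a bijection. The next lemma uses this fact directly. It takes the place of \cite[Proposition 1.1 and Lemma 4.6]{CS}, and does not require anything to be invertible.

\begin{lem}\label{coupling}
A map $R$ of the form \eqref{Rdef} satisfies \eqref{Rinv} if and only if there exist random variables $X\sim\tilde\mu$, $U\sim\mu$ and $V\sim\nu$ on a common probability space such that:
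\begin{enumerate}
\item[(i)] $U$ is independent of $V$;
\item[(ii)] $X$ is independent of $U-V$;
\item[(iii)] $\min\{u(X)-U,\,v(X)-V\}=0$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
We have $R(a,b,c)=(b+w,c+w)$, where $w=\min\{u(a)-b,v(a)-c\}$. Thus $R$ preserves the difference $b-c$, and (iii) says that $R(X,U,V)=(U,V)$.

If (i) and (ii) hold, then $(X,U-V)$ has the same law as it would if $X,U,V$ were independent. As $R(X,U,V)$ is a function of this pair, its law is $R(\tilde\mu\times\mu\times\nu)$. By (i) and (iii), its law is also $\mu\times\nu$.

Conversely, suppose \eqref{Rinv} holds. Take $(X,U_0,V_0)\sim\tilde\mu\times\mu\times\nu$, and set $(U,V):=R(X,U_0,V_0)$. Then $(U,V)\sim\mu\times\nu$, which gives (i). Moreover, $U-V=U_0-V_0$. This gives (ii), and also $R(X,U,V)=R(X,U_0,V_0)=(U,V)$, which is (iii).
\end{proof}

\section{Independence properties and stationary measures}\label{sec4}

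\subsection{The minimum and the difference}

The following standard lemma contains the only density calculation in the article.

\begin{lem}\label{memoryless}
Let $A$ and $B$ be independent. In each of the following cases, $A\wedge B$ is independent of $A-B$.\\
(a) If $A\sim\sExp(\rho,\tau)$ and $B\sim\sExp(\sigma,\tau)$, then
\[A\wedge B\sim\sExp(\rho+\sigma,\tau),\qquad A-B\sim\AL(\rho,\sigma).\]
(b) If $A\sim\ssGeo(p,M,m)$ and $B\sim\ssGeo(q,M,m)$, then
\[A\wedge B\sim\ssGeo(pq,M,m),\qquad A-B\sim\sdAL(p,q,m).\]
\end{lem}

\begin{proof}
By translation and scaling, we may take $\tau=M=0$ and $m=1$. In case (a), put $p:=e^{-\rho}$ and $q:=e^{-\sigma}$. With respect to Lebesgue measure on $\R^2$ or counting measure on $\Z^2$, the density of $(A,B)$ is proportional to
\[p^xq^y\mathbf{1}_{\{x\wedge y\geq0\}}=(pq)^k\mathbf{1}_{\{k\geq 0\}}\times p^{d\vee0}q^{(-d)\vee0},\]
where $d:=x-y$ and $k:=x\wedge y=y+(d\wedge0)$. The change of variables $(x,y)\mapsto(d,k)$ is a composition of two shears, and so preserves the reference measure. The claims can now be read off from the right-hand side.
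\end{proof}

The converse is needed only for the `only if' part of Theorem \ref{main}(a).

\begin{prop}[{cf.\ \cite{Cr,F1,F2}}]\label{converse}
Let $A$ and $B$ be independent real random variables such that $K:=A\wedge B$ is independent of $D:=A-B$. Then either $A$ and $B$ are distributed as in Lemma \ref{memoryless}(a) or (b), or, almost surely, one of them equals a constant and the other is at least that constant.
\end{prop}

\begin{proof}
Suppose first that $D\geq0$ almost surely. Then $B=K$ is independent of $D$, and so the characteristic functions satisfy $\chi_A=\chi_B\chi_D=|\chi_B|^2\chi_A$. Hence $|\chi_B|=1$ near the origin, which means that $B$ is constant. The case $D\leq0$ is symmetric, and so from now on we assume that $\PP(D>0)>0$ and $\PP(D<0)>0$.

\smallskip
\emph{Step 1: lack of memory.} For $t\in\R$ and $s\geq0$, define
\begin{align*}
f(t)&:=\PP(A\geq t), & \phi(s)&:=\PP(D\geq s\mid D\geq0),\\
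g(t)&:=\PP(B\geq t), & \psi(s)&:=\PP(-D\geq s\mid D\leq0).
\end{align*}
These functions are non-increasing and left-continuous, and they tend to $0$ at $+\infty$. Since $K=B$ when $D\geq0$, and $K=A$ when $D\leq 0$, the two independence assumptions give, for each $s\geq0$, the identities of measures
\begin{equation}\label{measures}
\begin{split}
\PP(D\geq s)\,\PP(K\in dt)&=f(t+s)\,\PP(B\in dt),\\
\PP(-D\geq s)\,\PP(K\in dt)&=g(t+s)\,\PP(A\in dt).
\end{split}
\end{equation}
Multiply the first identity by $f(t)$, and its $s=0$ case by $f(t+s)$. The right-hand sides then agree, and so $f(K+s)=f(K)\phi(s)$ almost surely. By taking rational $s$ and using left-continuity, this holds almost surely for all $s\geq 0$ at once. The $s=0$ case also shows that $f(K)>0$ almost surely. The same reasoning applies to $g$. Thus $K$ almost surely belongs to the set $T$ of those $t\in\R$ for which $f(t)g(t)>0$ and
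\begin{equation}\label{Tdef}
f(t+s)=f(t)\phi(s),\qquad g(t+s)=g(t)\psi(s),\qquad\forall s\geq0.
\end{equation}

\smallskip
\emph{Step 2: the structure of $T$.} If $K$ were equal to a constant $t$, then we would have
\[0=\PP(K>t)=\PP(A>t)\PP(B>t)\geq\PP(D>0)\PP(D<0)>0.\]
Hence $\Delta:=\{t'-t:\:t,t'\in T,\ t<t'\}$ is non-empty. For $h=t'-t\in\Delta$, applying \eqref{Tdef} at $t$ and $t'$ gives
\[f(t)\phi(h+s)=f(t'+s)=f(t')\phi(s)=f(t)\phi(h)\phi(s),\]
and similarly for $g$. Therefore $\phi(h)=f(t')/f(t)>0$, $\psi(h)=g(t')/g(t)>0$, and
\begin{equation}\label{cauchy}
\phi(h+s)=\phi(h)\phi(s),\qquad\psi(h+s)=\psi(h)\psi(s),\qquad\forall h\in\Delta,\ s\geq0.
\end{equation}
For any $x\in T$, it follows that $f(x+h)=f(x)\phi(h)>0$ and $f(x+h+s)=f(x+h)\phi(s)$, and likewise for $g$. That is,
\begin{equation}\label{closed}
T+\Delta\subseteq T.
\end{equation}
In particular, $\Delta$ is closed under addition and $T$ is unbounded above, so that $f,g,\phi,\psi$ are everywhere positive. On the other hand, $T$ is bounded below: for fixed $t'\in T$, every $t<t'$ in $T$ satisfies $\phi(t'-t)\geq f(t')>0$, whereas $\phi$ tends to $0$. Set $\tau:=\inf T$ and $m:=\inf\Delta$. As $A,B\geq K\geq\tau$ almost surely, we have $f(\tau)=g(\tau)=1$.

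\smallskip
\emph{Step 3: the case $m=0$.} Here $\Delta$ is dense in $(0,\infty)$, and so left-continuity extends \eqref{cauchy} to all $h>0$. Being monotone and additive, $\log\phi$ is linear, and thus $\phi(s)=e^{-\rho s}$ for some $\rho>0$. Consequently $f(x)=f(t)e^{-\rho(x-t)}$ whenever $t\in T$ and $x\geq t$. If $\tau\in T$, take $t=\tau$. If not, let $t\downarrow\tau$ in $T$, noting that $f(t)\to1$ because $A\geq K>\tau$ almost surely. Either way, $A\sim\sExp(\rho,\tau)$. Similarly, $B\sim\sExp(\sigma,\tau)$ for some $\sigma>0$.

\smallskip
\emph{Step 4: the case $m>0$.} Distinct points of $T$ are now at least $m$ apart, so $T$ has a smallest point $\tau$ and a second smallest point $\tau+h$. Since $h\in\Delta$ and $\tau+\Delta\subseteq T$, we must have $h=m$. By \eqref{closed}, $T$ contains $\{\tau,\tau+m,\tau+2m,\dots\}$, and there is no room for any other point. As $f$ and $g$ are positive, \eqref{measures} with $s=0$ shows that $A$ and $B$ also lie in $T$ almost surely. Finally, by \eqref{Tdef},
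\[f(\tau+km)=p^k,\qquad g(\tau+km)=q^k,\qquad k=0,1,\dots,\]
where $p:=\phi(m)$ and $q:=\psi(m)$ necessarily lie in $(0,1)$. Hence $A\sim\ssGeo(p,M,m)$ and $B\sim\ssGeo(q,M,m)$ with $M=\tau/m$.
\end{proof}

\subsection{Stationary measures}

In the following statement, $-\mu$, $\mu\wedge0$ and $\mu\vee0$ denote the laws of $-Y$, $Y\wedge0$ and $Y\vee0$ for $Y\sim\mu$.

\begin{thm}[{cf.\ \cite[Theorem 4.7]{CS}}]\label{main}
Let the parameters range over $\rho,\sigma,m>0$, $p,q,r\in(0,1)$ and $M\in\R$, with $\tau\in\R$ in parts (a) and (b), and $\tau>0$ in parts (c) and (d).\\
(a) For $R^\z_{(0,1)}$, the solutions of \eqref{Rinv} are precisely
\[\mu=-\sExp(\rho,\tau),\qquad\nu=-\sExp(\sigma,\tau),\qquad\tilde\mu=-\sExp(\rho+\sigma,\tau);\]
\[\mu=-\ssGeo(p,M,m),\qquad\nu=-\ssGeo(q,M,m),\qquad\tilde\mu=-\ssGeo(pq,M,m);\]
and the trivial ones, in which $\tilde\mu$ and one of $\mu,\nu$ equal a point mass $\delta_x$, and the other is supported on $(-\infty,x]$.\\
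(b) For $R^\z_{(1,0)}$, the following are solutions of \eqref{Rinv}:
\[\mu=\sExp(\rho+\sigma,\tau),\qquad\nu=\AL(\sigma,\rho)\wedge0,\qquad\tilde\mu=\sExp(\sigma,\tau);\]
\[\mu=\ssGeo(pq,M,m),\qquad\nu=\sdAL(q,p,m)\wedge0,\qquad\tilde\mu=\ssGeo(q,M,m).\]
(c) For $R^\z_{(1,1)}$, the following are solutions of \eqref{Rinv}:
\[\mu=\AL(\rho+\sigma,\tau),\qquad\nu=\AL(\rho,\sigma)\wedge0,\qquad\tilde\mu=\AL(\rho,\sigma+\tau);\]
\[\mu=\sdAL(pq,r,m),\qquad\nu=\sdAL(p,q,m)\wedge0,\qquad\tilde\mu=\sdAL(p,qr,m).\]
(d) For $\tilde R^\z_{(1,-1)}$, the following are solutions of \eqref{Rinv}:
\[\mu=\AL(\rho+\sigma,\tau)\vee0,\qquad\nu=\AL(\sigma,\rho)\wedge0,\qquad\tilde\mu=\AL(\tau,\sigma);\]
\[\mu=\sdAL(pq,r,m)\vee0,\qquad\nu=\sdAL(q,p,m)\wedge0,\qquad\tilde\mu=\sdAL(r,q,m).\]
\end{thm}

\begin{proof}
For parts (a) and (b), let $A,B$ be as in Lemma \ref{memoryless}. For parts (c) and (d), let $A,B,C$ be independent, with respective laws $\sExp(\rho,0)$, $\sExp(\sigma,0)$, $\sExp(\tau,0)$ in the continuous case, and $\ssGeo(p,0,m)$, $\ssGeo(q,0,m)$, $\ssGeo(r,0,m)$ in the discrete case. Write
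\[K:=A\wedge B,\qquad L:=B\wedge C,\qquad W:=A\wedge B\wedge C.\]
We define $X,U,V$ by the table below, in which the last three columns follow by substitution.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|c|cc}
 & X & U & V & U-V & u(X)-U & v(X)-V\\ \hline
\text{(a)} & -K & -A & -B & B-A & A-K & B-K\\
\text{(b)} & B & K & K-A & A & B-K & A-K\\
\text{(c)} & A-L & K-C & K-B & B-C & A+C-K-L & B+W-K-L\\
\text{(d)} & C-B & K-W & K-A & A-W & B+W-K-L & A+C-K-L
\end{array}
\end{equation}
(In row (c), $v(X)=W-L$. In row (d), $u(X)=B-L$ and $v(X)=C-L$.) Since
\[K-A=(B-A)\wedge0,\qquad K-B=(A-B)\wedge0,\qquad K-W=(K-C)\vee0,\]
Lemma \ref{memoryless} shows that $X,U,V$ have the stated laws $\tilde\mu,\mu,\nu$. We now check the three conditions of Lemma \ref{coupling}.

(i) In row (a), this is the independence of $A$ and $B$. In the other rows, $V$ is a function of $A-B$, while $U$ is a function of $K$ or of $(K,C)$. These are independent by Lemma \ref{memoryless}.

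(ii) In row (a), this is Lemma \ref{memoryless}, and in row (b), it is the independence of $A$ and $B$. In rows (c) and (d), one of $X$ and $U-V$ is a function of $B-C$, and the other is a function of $(A,L)$. These are independent by Lemma \ref{memoryless} applied to $B$ and $C$.

(iii) In rows (a) and (b), this is the definition of $K$. In rows (c) and (d), it is the identity
\[K+L=\min\{A+C,\,A+B,\,2B,\,B+C\}=\min\{A+C,\,B+W\}.\]

Thus \eqref{Rinv} holds for all eight families. Row (a) also covers the trivial solutions: on taking independent $A\sim-\mu$ and $B\sim-\nu$, the variable $K$ equals the constant $-x$, and so is independent of $A-B$.

Finally, consider any solution of \eqref{Rinv} for $R^\z_{(0,1)}$, and let $X,U,V$ be given by Lemma \ref{coupling}. Condition (iii) reads $X=U\vee V$. By (i) and (ii), Proposition \ref{converse} therefore applies to $A:=-U$ and $B:=-V$. This identifies $\mu$ and $\nu$, and with them the law $\tilde\mu$ of $-(A\wedge B)$, as being of one of the forms listed in part (a).
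\end{proof}

\begin{rem}\label{statement}
The above statement differs from that printed in \cite{CS} in three respects. Firstly, we list the trivial solutions in part (a), which are excluded in \cite[Proposition 4.5]{CS} and, implicitly, in the theorem there. Secondly, $M$ is taken to be an integer in \cite{CS}. Real values must be allowed for the `only if' claim to hold, since adding a constant to all the inputs of $R^\z_{(0,1)}$ adds it to both outputs. Thirdly, we label the discrete distributions by their ratios $\theta$, as the products $pq$ and $qr$ require, whereas the appendix of \cite{CS} labels them by $1-\theta$.
\end{rem}

\begin{rem}
The five-region calculation of \cite[Proposition 4.5(b)]{CS} shows that the map $F_{\AL,\AL}(x,y):=((0\wedge x)-y,(0\wedge x\wedge y)-x-y)$ sends certain product measures to product measures. We have not needed this fact, but it is explained by the same variables. Indeed,
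\[F_{\AL,\AL}(A-B,\,K-C)=(C-B,\,L-A),\]
and both pairs have independent coordinates by Lemma \ref{memoryless}.
\end{rem}

\begin{rem}\label{queue}
On their domains, the maps in parts (b) and (d) describe one step of a queue with arrival batch $b$, service batch $u(a)$ and queue length $-c$. In the discrete case of part (d), both batches are Bernoulli-geometric, and they satisfy the reversibility condition \cite[(4.1)]{Martin}, with both sides equal to $1-r$. Hence these solutions can also be deduced from \cite[Theorem 4.1]{Martin}. The continuous analogue is indicated in \cite[Subsection 4.4]{Martin}.
\end{rem}

\section{Open problems}\label{sec5}

Like the original theorem, parts (b)--(d) of Theorem \ref{main} make no claim of completeness, and a further solution for $R^\z_{(1,0)}$ is recalled in \cite[Section 6]{CS}. We have not addressed the classification problem raised there. Because Lemma \ref{coupling} is an equivalence, every stationary solution arises from a coupling of the kind used here, and it would be interesting to know whether this helps to find them all.

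\appendix

\section{Probability distributions}\label{appa}

Throughout this list, $\lambda,\lambda_1,\lambda_2,m>0$, $\theta,\theta_1,\theta_2\in(0,1)$ and $c,M\in\R$.

\begin{description}
\item[Shifted exponential distribution] The law $\sExp(\lambda,c)$ has density $\lambda e^{-\lambda(x-c)}$ on $[c,\infty)$.
\item[Shifted scaled geometric distribution] The law $\ssGeo(\theta,M,m)$ gives mass $(1-\theta)\theta^k$ to the point $m(M+k)$, for $k=0,1,\dots$.
\item[Asymmetric Laplace distribution] The law $\AL(\lambda_1,\lambda_2)$ has density on $\R$ proportional to $e^{-\lambda_1(x\vee0)-\lambda_2((-x)\vee0)}$.
\item[Scaled discrete asymmetric Laplace distribution] The law $\sdAL(\theta_1,\theta_2,m)$ gives mass proportional to $\theta_1^{k\vee0}\theta_2^{(-k)\vee0}$ to the point $mk$, for $k\in\Z$.
\end{description}

\end{document}
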